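\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary non $p$-norm approximated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky and Oppenheim proved that some finitely presented group fails to be
approximated in the Schatten $p$-norm for all $1<p<\infty$ at once. We give a
short proof that uses only linear algebra. The group is explicit, with five
generators and ten relators, and the proof also covers $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Three norms on $M_n(\mathbb C)$ appear in this note:
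\begin{enumerate}
\item the Schatten $p$-norm $\|X\|_p=(\tr|X|^p)^{1/p}$, where
$|X|=\sqrt{X^*X}$ and $1\le p<\infty$;
\item the normalized Hilbert--Schmidt norm $\|X\|_{\HS}=n^{-1/2}\|X\|_2$;
\item the operator norm $\|X\|_{\op}$, regarded as the case $p=\infty$.
\end{enumerate}
Each gives a bi-invariant metric on the unitary group $U(n)$.

\begin{definition}\label{def:approx}
A countable group $\Gamma$ is \emph{$p$-norm approximated} if there are maps
$\phi_k:\Gamma\to U(n_k)$, $k\in\mathbb N$, such that
\begin{enumerate}
\item $\lim_k\|\phi_k(gh)-\phi_k(g)\phi_k(h)\|_p=0$ for all $g,h\in\Gamma$;
\item $\limsup_k\|\phi_k(g)-I\|_p>0$ for all $g\neq1$.
\end{enumerate}
\end{definition}

The first groups without this property were found, for $p=2$, by De Chiffre,
Glebsky, Lubotzky and Thom \cite{DGLT}. Answering a question of Thom
\cite{Thom}, Lubotzky and Oppenheim \cite{LO} obtained one finitely presented
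group that fails it for every $1<p<\infty$. Their proof combines cohomology
vanishing with Banach coefficients, Deligne's central extensions and Higman's
embedding theorem. Bachner, Dogon and Lubotzky \cite{BDL} derived the case
$p=1$ from the stability theorem of \cite{DGLT}. The non-MF groups found in
2026 give another route, which rests on property (T); see \cite{Eck} and
Fournier-Facio's appendix to \cite{SS}.

We prove the theorem of \cite{LO}, with $p=1$ included, using none of these
tools. Write $[g,h]=ghg^{-1}h^{-1}$. Let $F$ be the free group on $a,c,t,u,z$,
and let $R\subset F$ consist of the ten words
\begin{gather*}
a^2,\qquad [t,u],\qquad (auau^{-1})^{-1}tat^{-1},\qquad [c,u],\qquad
z^{-1}[c,a],\\
z^2,\qquad [z,a],\qquad [z,c],\qquad [z,t],\qquad [z,u].
\end{gather*}

\begin{theorem}\label{thm:main}
The finitely presented group $\Lambda=\langle a,c,t,u,z\mid R\rangle$ is not
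$p$-norm approximated for any $1\le p<\infty$.
\end{theorem}

The obstruction is the central element $z$. It is non-trivial in $\Lambda$
(Lemma~\ref{lem:nontrivial}), but almost-homomorphisms cannot detect it. To say
this precisely, define the \emph{defect} of a homomorphism $\phi:F\to U(n)$ by
\[
\df_p(\phi)=\max_{r\in R}\|\phi(r)-I\|_p ,
\]
and define $\df_{\HS}(\phi)$ in the same way.

\begin{theorem}\label{thm:gap}
For every $1\le p<\infty$ there is $\delta_p>0$ such that, for every $n$ and
every homomorphism $\phi:F\to U(n)$ with $\df_p(\phi)<\delta_p$,
\[
\|\phi(z)-I\|_p\le\df_p(\phi).
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. Let $\phi_k:\Lambda\to U(n_k)$ satisfy
condition (1) of Definition~\ref{def:approx}, and let $\psi_k:F\to U(n_k)$ be
the homomorphism that agrees with $\phi_k$ on the five generators. By (1),
$\|\phi_k(1)-I\|_p\to0$ and $\|\phi_k(g^{-1})-\phi_k(g)^{-1}\|_p\to0$ for all
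$g$. Induction on word length then gives $\|\psi_k(w)-\phi_k(\bar w)\|_p\to0$
for each $w\in F$ with image $\bar w\in\Lambda$. Hence $\df_p(\psi_k)\to0$, and
Theorem~\ref{thm:gap} gives $\|\phi_k(z)-I\|_p\to0$. Since $z\ne1$, condition
(2) fails.

The idea of Theorem~\ref{thm:gap} is as follows. Restrict to the subspace, of
dimension $d$, on which $z$ acts as $-I$. There $c$ almost anticommutes with
$a$, and it almost commutes with $t^jat^{-j}$ for $j\geq1$, with an error that
grows only polynomially in $j$. Such a pattern cannot last for more than about
$2\log_2d$ values of $j$. So the Hilbert--Schmidt defect is at least a negative
power of $\log(2d)$. Passing to the unnormalized $p$-norm gains a positive power
of $d$, which bounds the defect away from zero.

The closest earlier work is that of Slofstra \cite{Slofstra}, who introduced
the scheme of playing polynomially cheap relations against an exponential
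dimension bound. His lower bound on hyperlinear profile, in its version with a
central involution, would also yield a group as in Theorem~\ref{thm:main} after
the restriction step above. Its proof, however, relies on the
Birget--Ol'shanskii--Rips--Sapir embedding theorem and on the Gowers--Hatami
stability theorem. The simplification offered here is the presentation of
$\Lambda$, for which the short Lemmas~\ref{lem:cost} and~\ref{lem:dim} do the
work of those two theorems.

Several other ingredients have precedents. The first three relators are those
of the torsion version of Baumslag's metabelian group \cite{Baumslag}, whose
Dehn function is known to be quadratic \cite{CT}; we do not use that fact.
Douglas and Mghirbi pursue Slofstra's scheme in amenable groups, and bound
areas by a doubling endomorphism of Houghton's group (see
\cite[\S1]{DM}); Lemma~\ref{lem:cost} uses the same kind of device. The
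bit-by-bit decoding in Lemma~\ref{lem:dim} is in the spirit of the lower bounds
for quantum random access codes \cite{ANTV}. An element centralizing a
compressed copy of a subgroup, as $c$ centralizes $t\langle a,u\rangle t^{-1}$,
is also the mechanism of \cite{Eck}, where the subgroup has property (T).
Finally, the restriction step is standard, and we follow
\cite[Proposition 1.4]{DGLT} and \cite[\S2]{BDL}.

The deduction of Theorem~\ref{thm:main} applies to any quotient of $\Lambda$ in
which $z$ survives, and Lemma~\ref{lem:nontrivial} provides a solvable one.
Thus there is also a finitely generated solvable group that is not $p$-norm
approximated for any $1\le p<\infty$. Since countable amenable groups are
approximated in the operator norm \cite{TWW}, this shows that
Theorem~\ref{thm:gap} is false for $p=\infty$.

In \S\ref{sec:prelim} we record some norm inequalities and check that
$z\neq1$. The two main lemmas are in \S\ref{sec:lemmas}, and
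Theorem~\ref{thm:gap} is proved in \S\ref{sec:proof}. None of the results cited
above is used in these sections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and defects}
Each of our norms satisfies $\|X^*\|=\|X\|$ and
$\|XYZ\|\le\|X\|_{\op}\|Y\|\,\|Z\|_{\op}$. In particular it is unitarily
invariant, and for unitaries $U_i,V_i$ we have
\begin{equation}\label{eq:tele}
\|U_1\cdots U_m-V_1\cdots V_m\|\le\sum_{i=1}^m\|U_i-V_i\|.
\end{equation}
Consequently, if $w\in F$ is a product of at most $m$ conjugates of elements of
$R^{\pm1}$, then every homomorphism $\phi:F\to U(n)$ satisfies
\begin{equation}\label{eq:area}
\|\phi(w)-I\|_{\HS}\le m\,\df_{\HS}(\phi).
\end{equation}
For $X\in M_d(\mathbb C)$ and $q=\max\{p,2\}$, the power mean inequality for
the singular values of $X$ gives
\begin{equation}\label{eq:holder}
\|X\|_{\HS}\le d^{-1/q}\|X\|_q\le d^{-1/q}\|X\|_p .
\end{equation}

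\subsection{The central element}

\begin{lemma}\label{lem:nontrivial}
The element $z$ is non-trivial in a solvable quotient of $\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ be the metabelian group of invertible affine maps of the field
$\mathbb F_2(x)$. Its elements
\[
\bar a:f\mapsto f+1,\qquad \bar u:f\mapsto xf,\qquad \bar t:f\mapsto(1+x)f
\]
satisfy the first three relators; for the third, both
$\bar t\bar a\bar t^{-1}$ and $\bar a\bar u\bar a\bar u^{-1}$ are
$f\mapsto f+1+x$. The maps $f\mapsto x^mf+P$, with $m\in\mathbb Z$ and
$P\in\mathbb F_2[x^{\pm1}]$, form a subgroup $L$. The sign $(-1)^{P(1)}$
defines a character $\chi$ of $L$ with $\chi(\bar a)=-1$ and $\chi(\bar u)=1$.
Choosing coset representatives, extend $\chi$ to a function $B\to\{\pm1\}$ with
$\chi(gh)=\chi(g)\chi(h)$ for all $g\in L$, $h\in B$.

On the complex vector space with basis $(e_h)_{h\in B}$, let $g\in B$ act by
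$e_h\mapsto e_{gh}$, and put $\bar ce_h=\chi(h)e_h$ and $\bar z=-I$. Then
$\bar cg=\chi(g)g\bar c$ for $g\in L$, so $[\bar c,\bar u]=I$ and
$[\bar c,\bar a]=\bar z$. All ten relators therefore hold. We obtain a
representation of $\Lambda$ that sends $z$ to $-I$ and has image in the
solvable group $\{\pm1\}^B\rtimes B$.
\end{proof}

\section{Almost commuting conjugates}\label{sec:lemmas}

Throughout this section, $\|\cdot\|$ denotes $\|\cdot\|_{\HS}$.

\subsection{The growth of the error}
For $j\ge1$ put $w_j=[c,t^jat^{-j}]\in F$.

\begin{lemma}\label{lem:cost}
There are constants $K\ge1$ and $\kappa\ge0$ such that, for every $d$, every
homomorphism $\phi:F\to U(d)$ and every $j\geq1$,
\[
\|\phi(w_j)-I\|\le Kj^{\kappa}\,\df_{\HS}(\phi).
\]
\end{lemma}

\begin{proof}
Define endomorphisms of $F$, fixing the generators not displayed, by
\[
\sigma:\ a\mapsto tat^{-1},\ z\mapsto1,
\qquad\qquad
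\rho:\ t\mapsto t^2,\ u\mapsto u^2 .
\]
Then $\sigma(w_j)=w_{j+1}$ and $\rho(w_j)=w_{2j}$ in $F$.

We claim that $w_1$ and the words $\sigma(r),\rho(r)$, for $r\in R$, are
trivial in $\Lambda$. Work in $\Lambda$ and put $b=tat^{-1}=auau^{-1}$.
Conjugation by $c$ fixes $u$ and sends $a$ to $za$, so it sends $b$ to
$z^2b=b$. Thus $w_1=\sigma(z^{-1}[c,a])$ is trivial. On $a,t,u$ the map
$\sigma$ agrees with conjugation by $t$, so it respects the first three
relators. It fixes $[c,u]$ and kills the last five. For $\rho$, only the third
relator needs checking, and indeed
\[
t^2at^{-2}=t(auau^{-1})t^{-1}=b\,ubu^{-1}=a\,ua^2u^{-1}\,u^2au^{-2}
=a\,u^2au^{-2}.
\]
This proves the claim.

Choose $K\geq1$ so that each of these finitely many words is a product of at
most $K$ conjugates of elements of $R^{\pm1}$. By \eqref{eq:area}, every
$\phi$ satisfies
\[
\|\phi(w_1)-I\|,\quad \df_{\HS}(\phi\circ\sigma),\quad
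\df_{\HS}(\phi\circ\rho)\ \le\ K\df_{\HS}(\phi).
\]
The binary expansion of $j$ shows that $j$ is reached from $1$ in at most
$2\log_2j$ steps of the form $i\mapsto2i$ or $i\mapsto i+1$. So
$w_j=\theta(w_1)$, where $\theta$ is a composite of at most $2\log_2j$ maps,
each equal to $\rho$ or $\sigma$. Hence
\[
\|\phi(w_j)-I\|\le K\df_{\HS}(\phi\circ\theta)
\le K^{1+2\log_2j}\df_{\HS}(\phi),
\]
and we may take $\kappa=2\log_2K$.
\end{proof}

\subsection{The dimension bound}

\begin{lemma}\label{lem:dim}
Let $A,C,T\in U(d)$ and $k\ge1$, and put $A_j=T^jAT^{-j}$. If
\[
\|CAC^{-1}+A\|\le k^{-2}\qquad\text{and}\qquad
\|CA_jC^{-1}-A_j\|\le k^{-2}\quad(1\le j<k),
\]
then $2^k\le4d^2$.
\end{lemma}

\begin{proof}
The norm $\|\cdot\|$ makes $M_d(\mathbb C)$ a Hilbert space of dimension $d^2$
in which unitaries are unit vectors. Define two linear operators on it by
\[
D_i(X)=T^{-1}A^{-i}\,\frac{X+(-1)^iCXC^{-1}}{2}\,T\qquad(i=0,1).
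\]
The parallelogram law gives $\|D_0X\|^2+\|D_1X\|^2=\|X\|^2$. In other words
\begin{equation}\label{eq:par}
D_0^*D_0+D_1^*D_1=\mathrm{id},
\end{equation}
and in particular $D_0$ and $D_1$ are contractions.

For a binary string $s=s_0\dots s_{m-1}$ of length $m\le k$, put
\[
X_s=A_0^{s_0}A_1^{s_1}\cdots A_{m-1}^{s_{m-1}},\qquad
D_s=D_{s_{m-1}}\cdots D_{s_1}D_{s_0},
\]
empty products being the identity. If $m\ge1$ and $s'=s_1\dots s_{m-1}$, then
$X_s=A^{s_0}TX_{s'}T^{-1}$. By the hypothesis and \eqref{eq:tele},
$\|CX_sC^{-1}-(-1)^{s_0}X_s\|\le mk^{-2}\le1/k$. Therefore $D_{s_0}$ erases the
first bit, up to a small error:
\[
\|D_{s_0}X_s-X_{s'}\|=\tfrac12\,\|(-1)^{s_0}CX_sC^{-1}-X_s\|\le\frac1{2k}.
\]
Since $D_s=D_{s'}D_{s_0}$ and $D_{s'}$ is a contraction, induction on $m$ gives
$\|D_sX_s-I\|\le m/(2k)$. Thus $\|D_sX_s\|\ge1/2$ for all $s\in\{0,1\}^k$.

Iterating \eqref{eq:par} gives $\sum_{s\in\{0,1\}^k}D_s^*D_s=\mathrm{id}$. Take
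the trace of this identity of operators on $M_d(\mathbb C)$. As each $X_s$ is a
unit vector,
\[
d^2=\sum_{s\in\{0,1\}^k}\tr(D_s^*D_s)\ge\sum_{s\in\{0,1\}^k}\|D_sX_s\|^2
\ge\frac{2^k}4.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:proof}

Fix $1\le p<\infty$ and put $q=\max\{p,2\}$. We first treat the case in which
$z$ is sent to $-I$.

\begin{proposition}\label{prop:minus}
There is $\varepsilon_p>0$ such that $\df_p(\psi)\ge\varepsilon_p$ for every
$d\ge1$ and every homomorphism $\psi:F\to U(d)$ with $\psi(z)=-I$.
\end{proposition}

\begin{proof}
Put $A=\psi(a)$, $C=\psi(c)$, $T=\psi(t)$ and $\eta=\df_{\HS}(\psi)$. Let
$k=\lfloor2\log_2d\rfloor+3$, so that $2^k>4d^2$. The relator $z^{-1}[c,a]$
gives $\|CAC^{-1}+A\|_{\HS}\le\eta$, and Lemma~\ref{lem:cost} gives
\[
\|CA_jC^{-1}-A_j\|_{\HS}=\|\psi(w_j)-I\|_{\HS}\le Kk^\kappa\eta
\qquad(1\le j<k).
\]
Lemma~\ref{lem:dim} now forces $Kk^\kappa\eta>k^{-2}$. By \eqref{eq:holder},
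\[
\df_p(\psi)\ge d^{1/q}\eta\ge\frac{d^{1/q}}{K(2\log_2d+3)^{\kappa+2}} .
\]
The right-hand side is positive and tends to infinity with $d$. Let
$\varepsilon_p$ be its minimum over $d\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Set $\delta_p=\varepsilon_p/36$, and let $\phi:F\to U(n)$ have defect
$\delta=\df_p(\phi)<\delta_p$. Let $J$ be obtained from $\phi(z)$ by replacing
each eigenvalue $\lambda$ with a nearest point $e\in\{\pm1\}$. Since
$|\lambda+e|\ge1$, we have $|\lambda-e|\le|\lambda^2-1|$, and so
\[
\|\phi(z)-J\|_p\le\|\phi(z)^2-I\|_p\le\delta .
\]
It therefore suffices to show that $J=I$.

Let $g\in\{a,c,t,u\}$ and $U=\phi(g)$. The relator $[z,g]$ gives
$\|UJ-JU\|_p\le3\delta$. The matrix $M=\frac12(U+JUJ)$ thus satisfies
$\|U-M\|_p\le\frac32\delta$. It also commutes with $J$ and has
$\|M\|_{\op}\le1$. Taking polar decompositions in the two eigenspaces of $J$,
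write $M=V_g|M|$, where $V_g$ is unitary and commutes with $J$. Since
$I-M^*M=U^*(U-M)+(U-M)^*M$, we get
\[
\|V_g-M\|_p=\big\|I-|M|\big\|_p\le\big\|I-|M|^2\big\|_p\le2\|U-M\|_p\le3\delta .
\]
Hence $\|V_g-\phi(g)\|_p\le5\delta$.

Define $\phi':F\to U(n)$ by $\phi'(g)=V_g$ for these four generators and
$\phi'(z)=J$. Every relator has length at most $7$, so \eqref{eq:tele} gives
$\df_p(\phi')\le\delta+7\cdot5\delta=36\delta$. The image of $\phi'$ preserves
the $(-1)$-eigenspace of $J$. If this eigenspace had dimension $d\ge1$, then
restricting to it would give a homomorphism $\psi:F\to U(d)$ with $\psi(z)=-I$
and $\df_p(\psi)\le36\delta<\varepsilon_p$. This contradicts
Proposition~\ref{prop:minus}, so $J=I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANTV} A.~Ambainis, A.~Nayak, A.~Ta-Shma and U.~Vazirani,
\emph{Dense quantum coding and quantum finite automata},
J. ACM \textbf{49} (2002), 496--511.

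\bibitem{BDL} B.~Bachner, A.~Dogon and A.~Lubotzky,
\emph{On $L^1$-approximation of groups}, arXiv:2508.17392.

\bibitem{Baumslag} G.~Baumslag,
\emph{A finitely presented metabelian group with a free abelian derived group
of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem{CT} Y.~de Cornulier and R.~Tessera,
\emph{Metabelian groups with quadratic Dehn function and Baumslag--Solitar
groups}, arXiv:1003.0148.

\bibitem{DGLT} M.~De Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom,
\emph{Stability, cohomology vanishing, and non-approximable groups},
arXiv:1711.10238.

\bibitem{DM} S.~Douglas and N.~Mghirbi,
\emph{Amenable groups with nearly exponential sofic profile, and quantum
channels that need nearly linear memory}, arXiv:2610.04271.

\bibitem{Eck} C.~Eckhardt,
\emph{Non-MF groups and non-finite full group $C^*$-algebras}, preprint, 2026.

\bibitem{LO} A.~Lubotzky and I.~Oppenheim,
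\emph{Non $p$-norm approximated groups}, arXiv:1807.06790.

\bibitem{SS} R.~Sauer and E.~Schesler,
\emph{Higher Brin--Thompson groups are Kazhdan}, with an appendix by
F.~Fournier-Facio, arXiv:2610.09524.

\bibitem{Slofstra} W.~Slofstra,
\emph{A group with at least subexponential hyperlinear profile},
arXiv:1806.05267.

\bibitem{Thom} A.~Thom,
\emph{Finitary approximations of groups and their applications},
Proc. ICM 2018, arXiv:1712.01052.

\bibitem{TWW} A.~Tikuisis, S.~White and W.~Winter,
\emph{Quasidiagonality of nuclear $C^*$-algebras},
Ann. of Math. (2) \textbf{185} (2017), 229--284.

\end{thebibliography}

\end{document}
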